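# Strange attractors in continuous language-model feedback for arbitrary transformer weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language model that reads the expected embedding of its own next-token distribution defines a smooth map. Chaos in this map has been observed numerically, but only attracting periodic orbits have been proved to exist. We prove chaos for the full transformer, with any attention and MLP weights and any prompt. Under a generic condition on the embeddings and the final normalization gains, there are a steering vector and a logit bias for which, at every sufficiently low temperature, a positive-measure set of steering strengths gives a strange attractor with a Sinai–Ruelle–Bowen (SRB) measure. The same family contains horseshoes and period doublings whose ratios tend to Feigenbaum's constant. For tied embeddings that do not lie in a hyperplane, the condition is only that the gains are nonzero and not all equal, and equal gains can exclude chaos. We also obtain shrimp-shaped windows, and two criteria under which steering suffices without a bias. No computation is used.

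> When two tokens compete at low temperature, a language model fed its own soft output moves almost exactly along the segment between their embeddings. If the difference of their logits has a turning point on that segment, the loop folds the segment like a quadratic map. The last normalization layer of a transformer can be made to supply this turning point, whatever the earlier layers have learned.

## I. Introduction

Soft Thinking feeds a language model the probability-weighted average of its token embeddings [1]. With a fixed prompt and a one-token window, this feedback is an autonomous map. Jones [2] scanned it in released models and found chaos, period-doubling cascades and shrimp-shaped windows. He also certified attracting orbits of periods 2, 3 and 8 in one model by interval arithmetic. His evidence for chaos consists of finite-time Lyapunov exponents, and he leaves open both a proof of asymptotic chaos and the behavior at low temperature near ties between tokens.

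Chaos has also been reported in generated reasoning [3] and in simplified attention dynamics [4,5]. It has been proved for a two-neuron network [6] and for an economic model with logit choice [7]. For ordinary sampling from a one-layer transformer, strong steering leaves a single attractor of the token frequencies [8]. To our knowledge, no earlier result proves chaos in the feedback loop of a full transformer. We ask whether it can be proved without knowing the weights of the blocks.

Our answer has four parts. First, near a tangential tie between two tokens the loop rescales to the quadratic family, and so has strange attractors at arbitrarily low temperature (Secs. III and IV). Second, steering and a logit bias create such a tie for all block weights (Sec. V). Third, ties of higher order produce Gallas's shrimp (Sec. VI). Fourth, the bias can be dropped under either of two further conditions (Sec. VII). The steering we construct is stronger than that used in Ref. [2], and we do not certify individual cells of its scans.

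Several tools are borrowed. The rescaling follows the one used at homoclinic tangencies [9]. The SRB measures come from the theory of Wang and Young [10], whose theorem that any limit cycle can be kicked into chaos [11] is similar in spirit to ours. Boundedness of normalized blocks has been used to prove that transformers are surjective [12], and analyticity to prove that they are injective [13]. The leading term of the strong-steering limit appears in Ref. [8]; our fold comes from its second-order term.

## II. The soft-token map

*Architecture.* Let $d\ge2$ and $V\ge d+1$. The input and output embedding matrices $E,W\in\mathbb R^{V\times d}$ have rows $e_t,w_t$, and are *tied* if $W=E$. The model reads a fixed prompt followed by a vector $x\in\mathbb R^d$. Write RMS normalization as

$$N(y)=\frac{y}{\sqrt{|y|^2+\varepsilon}},\qquad \varepsilon>0 .$$

In a *pre-norm transformer*, each of $L$ sublayers updates the list $Y$ of residual vectors by $Y\mapsto Y+B_i(N(Y))$. Here $N$ acts at each position, and $B_i$ is real-analytic and causal. Gains and constant factors are absorbed in $B_i$, about which we assume nothing else. The dense Qwen2.5 and Llama-3 models have this form.

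*Controls.* Steering adds a vector $v$ at every position after sublayer $\ell$, where $0\le\ell\le L$. At the position of $x$, let $r(x)$ be the residual vector just before this addition, and $y(x;v)$ the final one. With the diagonal matrix $G$ of final gains, a logit bias $b\in\mathbb R^V$ and a temperature $T>0$, the loop is

$$h=GN(y),\qquad z=Wh+b,\qquad F(x)=E^\top\operatorname{softmax}(z/T).$$

For $b=0$ and steering $\alpha v$, this is the map of Ref. [2]. That paper also uses a bias in the range of $W$, as a separate intervention.

*Hypotheses.* We assume that the tokens can be numbered so that (A) holds. Condition (B) is optional.

- **(A)** $G$ is invertible. The points $e_0,\dots,e_d$ are affinely independent, and so are $w_0,\dots,w_d$. The vector $u=G(w_1-w_0)$ is not parallel to $e_1-e_0$.
- **(B)** For some $q\in\mathbb R^d$, $\;w_0\cdot q=w_1\cdot q>w_t\cdot q>w_{t'}\cdot q$ whenever $2\le t\le d<t'$.

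For tied embeddings that do not lie in a hyperplane, (A) holds exactly when the gains are nonzero and not all equal. Indeed, if all differences among $d+1$ affinely independent points are eigenvectors of $G$, then $G$ is scalar.

For invertible nonscalar $G$, both conditions hold for almost all embeddings, tied or not. To see this, take an edge $[w_0,w_1]$ of the convex hull of the $w_t$, and a generic $q$ that is maximized on it.

*The main result.* An SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. Its basin is the set of states whose time averages converge to it.

**Theorem 1.** *Let a pre-norm transformer satisfy (A). For any prompt and any $\ell$, there are $v$ and $b$ such that the loop with steering $\alpha v$ and bias $b$ has the following properties at every sufficiently small $T>0$.*

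1. *For $\alpha$ in a set of positive Lebesgue measure, $F$ has a strange attractor. That is, it embeds a region into its own interior and has there an ergodic SRB measure, with one positive and $d-1$ negative exponents, whose basin has positive volume.*
2. *For $\alpha$ in an interval, $F$ has topological entropy at least $\log2$ and periodic orbits of every period.*
3. *An attracting fixed point undergoes successive generic supercritical period doublings at $\alpha_1(T),\alpha_2(T),\dots$. Any prescribed number of them occurs once $T$ is small enough, and*
$$\lim_{j\to\infty}\lim_{T\to0}\frac{\alpha_j-\alpha_{j-1}}{\alpha_{j+1}-\alpha_j}=\delta=4.6692\ldots$$

*If (B) also holds, $b$ can be taken in the range of $W$.*

*Two limits.* Besides analyticity, we use only the following facts about the blocks.

**Lemma 1.** *(a) The difference $r(x)-x$ is bounded, and $Dr(x)\to I$ as $|x|\to\infty$. Hence $\det Dr$ has only isolated zeros on any line.*

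*(b) Fix a unit vector $n$. For $\alpha,\mu>0$ and $\nu\in\mathbb R^d$, write $y(x;\alpha n/\mu+\nu)=\alpha n/\mu+\eta$. Then $\eta$ extends smoothly to $\mu=0$ as a function of $(x,\nu,\alpha,\mu)$. There it equals $r(x)+\nu+c$, where $c$ depends only on $n$.*

*Proof.* (a) Since $|N|<1$, each $B_i$ and its derivative are evaluated on a bounded set. By causality, the prompt positions do not depend on $x$. Also $\|DN(y)\|\le1/|y|$. By induction, each sublayer therefore adds a bounded term whose derivative is $O(1/|x|)$. On a line, $\det Dr$ is analytic and tends to 1, so its zeros are isolated.

(b) The function

$$N(\alpha n/\mu+\eta)=\frac{\alpha n+\mu\eta}{\sqrt{|\alpha n+\mu\eta|^2+\varepsilon\mu^2}}$$

is smooth at $\mu=0$, with value $n$. Just after the steering, every residual vector is $\alpha n/\mu$ plus a smooth term. By induction, each later sublayer adds a smooth term that equals $B_i(n,\dots,n)$ at $\mu=0$. ∎

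## III. Why a tie can fold the loop

Near a degenerate tie the low-temperature loop is a small perturbation of a polynomial map of the line. In this section and the next, $z(x;\theta)=Wh(x;\theta)+b(\theta)$ is any smooth family of logits, with $\theta\in\mathbb R^{k-1}$ and $k\ge2$.

*Ties.* Let $e_0\neq e_1$, and put $x(s)=e_0+s(e_1-e_0)$ and $\Delta=z_1-z_0$. We write $\partial_s$ for the derivative along this segment. The family has a *tie of order $k$* at $x_*=x(s_*)$ and $\theta=\theta_*$, with $0<s_*<1$, if three conditions hold there:

- $z_0=z_1>z_t$ for all $t\ge2$;
- $\Delta(x(s);\theta_*)=\kappa(s-s_*)^k+O(|s-s_*|^{k+1})$ with $\kappa\ne0$;
- the map $\theta\mapsto(\partial_s^j\Delta(x_*;\theta))_{0\le j\le k-2}$ has an invertible derivative.

For even $k$, exchanging the two tokens reverses the sign of $\kappa$.

The tie is *regular* if, in addition, $D_xh$ is invertible at the tie, and $d+1$ tokens have strictly larger logits than all others and are affinely independent in both $E$ and $W$.

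*Rescaling.* Put $\omega=s_*(1-s_*)$, and define $\rho>0$ by $T=\omega|\kappa|\rho^{k-1}$. Let

$$p_a(\xi)=a_0+a_1\xi+\dots+a_{k-1}\xi^{k-1}+\operatorname{sign}(\kappa)\,\xi^k .$$

**Lemma 2.** *At a tie of order $k$ there are parameters $\theta(\rho,a)$ and affine coordinates $(\xi,\zeta)\in\mathbb R\times\mathbb R^{d-1}$ in which $F$ becomes*

$$\Phi_a(\xi,\zeta)=\bigl(p_a(\xi)+\beta\cdot\zeta+O(\rho),\;O(e^{-c_1/T})\bigr).\tag{1}$$

*Here $c_1>0$, and $\beta$ is a fixed vector with $|\beta|\le1/10$, nonzero if the tie is regular. The estimates hold in every $C^m$ norm on compact sets of $(\xi,\zeta,a)$.*

*Proof.* Consider the $k$ equations for $(\theta,s)$

$$\frac{\partial_s^j\Delta(x(s);\theta)}{j!}=|\kappa|\rho^{k-j}a_j+\mathbf 1_{j=0}\,T\log\frac{s}{1-s},\qquad 0\le j\le k-1.\tag{2}$$

At $\rho=0$ they are solved by $(\theta_*,s_*)$. There the Jacobian is block triangular. Its diagonal blocks are the matrix in the third tie condition and the number $k\kappa$. The implicit function theorem gives a solution $(\theta,s)$ that is smooth in $(\rho,a)$, for small $\rho$ and $a$ in a compact set.

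For $\zeta$ orthogonal to $e_1-e_0$, set

$$\chi(\xi,\zeta)=x(s+\rho\xi)+c_0\rho^k\zeta,\qquad \beta=c_0\nabla\Delta(x_*;\theta_*)/|\kappa|,$$

with $c_0>0$ so small that $|\beta|\le1/10$. The vector $\beta$ is orthogonal to $e_1-e_0$, because $\partial_s\Delta=0$ at the tie. For a regular tie it is nonzero, because $\nabla\Delta=(D_xh)^\top(w_1-w_0)$. Taylor's formula and (2) give

$$\frac{\Delta(\chi(\xi,\zeta);\theta)}{T}=\log\frac{s}{1-s}+\frac{\rho}{\omega}\bigl(p_a(\xi)+\beta\cdot\zeta+\rho Q\bigr),$$

where $Q$ is smooth in $(\rho,a,\xi,\zeta)$.

If only tokens 0 and 1 are kept, the loop is $F^0=x(\sigma(\Delta/T))$, where $\sigma$ is the logistic function. At $\log(s/(1-s))$, the function $\sigma$ has value $s$ and derivative $s(1-s)=\omega+O(\rho)$. Hence $\chi^{-1}F^0\chi$ has the form (1), with second component zero.

The remaining logits trail by a fixed positive amount near the tie. So $F-F^0$ and each of its derivatives in $(x,\theta)$ are bounded by a power of $1/T$ times $e^{-2c_1/T}$, for some $c_1>0$. Conjugating by $\chi$ costs only a further factor $O(\rho^{-k})$. ∎

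*Injectivity.* The theory of Ref. [10] requires embeddings. We check this by a determinant expansion of the kind used for toric patches [14].

**Lemma 3.** *At a regular tie there is a fixed ball about $x_*$ on which $F$ is an embedding, for all small $T$ and all $\theta$ near $\theta_*$.*

*Proof.* Choose the ball so that $h$ is an embedding on it and the $d+1$ leading tokens keep a uniform lead. Let $p,p'$ be the next-token distributions at two of its points $x,x'$. Put $m_t=\int_0^1p_t^{\tau}(p'_t)^{1-\tau}d\tau$. Then

$$p_t-p_t'=m_t(\log p_t-\log p'_t)=m_t\,\bigl(c'+w_t\cdot(h(x)-h(x'))/T\bigr),$$

with $c'$ independent of $t$. Write $\hat e_t=(1,e_t)$ and $\hat w_t=(1,w_t)$. Multiplying by $\hat e_t$ and summing gives

$$\binom{0}{F(x)-F(x')}=M\binom{c'}{(h(x)-h(x'))/T},\qquad M=\sum_t m_t\hat e_t\hat w_t^\top .$$

By the Cauchy–Binet formula,

$$\det M=\sum_{|S|=d+1}\det(\hat e_t)_{t\in S}\;\det(\hat w_t)_{t\in S}\prod_{t\in S}m_t .$$

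The term of the leading tokens is nonzero, and every other term is exponentially small in $1/T$ relative to it. So $M$ is invertible for small $T$, and $F(x)=F(x')$ forces $x=x'$. The infinitesimal version of the identity, with $m=p$, shows that $DF$ is invertible. ∎

## IV. Strange attractors and period doubling

A tie of order two is a tangency, which can occur persistently as a single parameter varies. It is the tip of a tongue of chaotic parameters that reaches $T=0$.

**Theorem 2.** *Let a family with scalar parameter $\alpha$ have a regular tie of order two at $\alpha_*$, with the tokens labeled so that $\kappa<0$. Then conclusions 1–3 of Theorem 1 hold. With $\Delta_\alpha=\partial_\alpha\Delta(x_*;\alpha_*)$, the doublings lie at*

$$\alpha_j(T)=\alpha_c(T)+\frac{A_jT^2}{\omega^2|\kappa|\Delta_\alpha}+O(T^3),\qquad \alpha_c(T)=\alpha_*+\frac{T}{\Delta_\alpha}\log\frac{s_*}{1-s_*}+O(T^2),$$

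*where $A_1=3/4$, $A_2=5/4,\dots$ are the doubling parameters of $f_a(\xi)=a-\xi^2$.*

*Parameters.* Apply Lemma 2 with $p_a=f_a$. The equations (2) read

$$\Delta=T\log\frac{s}{1-s}+|\kappa|\rho^2a,\qquad \partial_s\Delta=0.$$

At $a=0$ they give $\alpha=\alpha_c(T)$. Differentiating the second in $a$ shows that $\partial_as=O(\partial_a\alpha)$. The first then yields

$$\partial_a\alpha=\frac{T^2}{\omega^2|\kappa|\Delta_\alpha}\,(1+O(T)).\tag{3}$$

Thus $a\mapsto\alpha$ is a diffeomorphism on bounded intervals, and it suffices to study $\Phi_a$. Let $D$ be the closed unit ball of $\mathbb R^{d-1}$.

*The strange attractor.* We use the main theorem of Wang and Young [10, Sec. 1], in the following special case. Let $I$ be a closed interval and $X=I\times D$. Let $\varphi_a:X\to\operatorname{int}I$ be a smooth family such that $f_a=\varphi_a(\cdot,0)$ has a single, nondegenerate critical point at 0. Suppose that at $a=a^*$:

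- $f_{a^*}$ is a Misiurewicz map: it has negative Schwarzian derivative, its periodic orbits are repelling, and the orbit of its critical value stays away from 0;
- $f_a(0)$ and $\hat\xi(a)$ have different derivatives in $a$, where $\hat\xi(a)$ is the point whose itinerary under $f_a$ is that of $f_{a^*}(0)$ under $f_{a^*}$;
- $\partial_\zeta\varphi_{a^*}(0,0)\neq0$.

Then every family of embeddings of $X$ into itself that is sufficiently $C^3$-close to $(\varphi_a,0)$, jointly in the point and the parameter, has an SRB measure for a positive-measure set of $a$.

Take $\varphi_a=a-\xi^2+\beta\cdot\zeta$, with $I=[-1.7,1.7]$ and $1.5\le a\le1.58$. Its values lie in $[-1.49,1.68]$. Let $a^*\in(1.54,1.55)$ solve $a^3-2a^2+2a-2=0$, and let $\xi_+(a)$ be the positive fixed point of $f_a$. The cubic says that $\xi_+=a^2-a$ at $a^*$, so the critical orbit is

$$0\mapsto a^*\mapsto-\xi_+\mapsto\xi_+ .$$

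This fixed point is repelling, since $2\xi_+>1.6$. A nonrepelling cycle of a real quadratic map would attract the critical point. So there is none, and the first condition holds.

The continuation satisfies $\hat\xi^2=a+\xi_+$. At $a^*$, therefore,

$$\hat\xi'=\frac1{2a^*}\Bigl(1+\frac1{1+2\xi_+}\Bigr)<1=\partial_af_a(0),$$

which is the second condition. The third is $\beta\ne0$. Lemmas 2 and 3 supply the closeness and the embedding property, so an SRB measure exists for a positive-measure set of $a$.

By (1), $D\Phi_a$ contracts two-dimensional areas by a factor $O(e^{-c_1/T})$. All exponents but the first are therefore negative. An SRB measure without zero exponents has ergodic components that are SRB measures with basins of positive volume [15]. This proves conclusion 1.

*The horseshoe.* We use the contraction argument of Aubry and Abramovici [16]. Let $6\le a\le10$, and write $\Phi_a=(a-\xi^2+R_1,R_2)$ on $[-4,4]\times D$. For small $T$, both $R_1$ and $R_2$ have size and Lipschitz constant at most $0.2$, in the norm $\max(|\xi|,|\zeta|)$.

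Given signs $(\tau_i)_{i\in\mathbb Z}$, act on sequences in this box by

$$\xi_i\leftarrow\tau_i\sqrt{a-\xi_{i+1}+R_1(\xi_i,\zeta_i)},\qquad \zeta_i\leftarrow R_2(\xi_{i-1},\zeta_{i-1}).$$

The radicand lies in $[1.8,14.2]$. So this operator preserves the box, and it contracts the supremum norm by a factor at most $1.2/(2\sqrt{1.8})<1/2$. Its fixed point is the unique orbit in the box with $\operatorname{sign}\xi_i=\tau_i$.

These orbits form a compact invariant set that avoids $\xi=0$, and the signs map it onto the full shift on two symbols. By uniqueness, a periodic sign sequence gives an orbit of the same least period. This proves conclusion 2.

*The cascade.* On the line $\zeta=0$ the limit of (1) is $f_a$, and the transverse multipliers vanish. At $A_j$, the multiplier of the orbit of period $2^{j-1}$ crosses $-1$ with nonzero speed [17]. The negative Schwarzian derivative makes this flip nondegenerate and supercritical.

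Such flips persist under small smooth perturbations [18], as does attraction on compact intervals between them. Any fixed number of them therefore persists, at $a=A_j+O(T)$, and (3) gives the formula for $\alpha_j(T)$. Finally, $(A_j-A_{j-1})/(A_{j+1}-A_j)\to\delta$ by Feigenbaum universality [19]. This proves conclusion 3 and Theorem 2. ∎

*Chaos behind a constant text.* On the attractor, tokens 0 and 1 have probabilities $1-s_*+O(T)$ and $s_*+O(T)$. If $s_*\ne1/2$, the most probable token never changes. This gives a rigorous instance of the observation in Ref. [2] that a repeating text can conceal chaos.

## V. Creating a tie in any transformer

The logit gap is, up to constants, nearly the cosine of the angle between $u$ and the final residual vector. We steer so that the residual vector sweeps past the direction of $u$ as $x$ runs along the segment. The cosine then has a maximum.

*The gap under strong steering.* Assume (A). Put $n=u/|u|$, let $P$ be the orthogonal projection onto $n^\perp$, and set

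$$\gamma(s)=P\,r(x(s)).$$

By Lemma 1(a), $\gamma(s)=sP(e_1-e_0)+O(1)$ as $|s|\to\infty$. By (A), $P(e_1-e_0)\ne0$. So $\gamma$ is analytic and nonconstant.

With the steering of Lemma 1(b),

$$n\cdot N(y)=\Bigl(1+\mu^2\,\frac{|P\eta|^2+\varepsilon}{(\alpha+\mu\,n\cdot\eta)^2}\Bigr)^{-1/2}.$$

On the segment, therefore,

$$\Delta=b_1-b_0+|u|-\tfrac12|u|\mu^2\Psi,\qquad \Psi\big|_{\mu=0}=\frac{|\gamma(s)+P(\nu+c)|^2+\varepsilon}{\alpha^2},\tag{4}$$

where $\Psi$ is smooth in $(s,\nu,\alpha,\mu)$ up to $\mu=0$.

*Proof of Theorem 1.* By analyticity and Lemma 1(a), all but finitely many $s_0\in(0,1)$ satisfy

$$\gamma'(s_0)\ne0,\qquad \det Dr(x(s_0))\ne0.$$

Fix such an $s_0$. Put $\nu_0=-c-r(x(s_0))$ and $v=n/\mu+\nu_0$. Steering by $\alpha v$ corresponds to $\nu=\alpha\nu_0$, so at $\mu=0$

$$\Psi=\alpha^{-2}\bigl(|\gamma(s)-\gamma(s_0)+(\alpha-1)P\nu_0|^2+\varepsilon\bigr).$$

At $(s,\alpha)=(s_0,1)$ this function has

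$$\partial_s\Psi=0,\qquad \partial_s^2\Psi=2|\gamma'(s_0)|^2>0,\qquad \partial_\alpha\Psi=-2\varepsilon<0.$$

Now fix a small $\mu>0$. At $\alpha=1$ there is a critical point $s_*$ near $s_0$, at which the two inequalities still hold. At $x_*=x(s_*)$, the derivative $D_xh=G\,DN(y)\,D_xy$ is invertible. Indeed, $DN$ is invertible because $\varepsilon>0$, and $D_xy$ is close to $Dr$.

It remains to choose the bias. Take $b=z^*-Wh(x_*)$, with $h$ evaluated at $\alpha=1$. Here $z^*$ has entries $0$ for tokens 0 and 1, $-1$ for tokens $2,\dots,d$, and $-2$ for the others. Under (B), take $z^*=Wq$ instead, so that $b=W(q-h(x_*))$.

In either case the logits at $x_*$ equal $z^*$, and the derivatives of $\Delta$ do not depend on $b$. The family thus has a regular tie of order two at $\alpha=1$, and Theorem 2 applies. ∎

Such a tie survives small changes of $v$ and $b$, so the theorem holds for an open set of these vectors.

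*Equal gains.* The hypothesis on the gains cannot be removed. Suppose that $W=E$, that $G=gI$ with $g>0$, and that all $B_i$ vanish. Then $h=\nabla U$ for the convex function $U(x)=g\sqrt{|x+v|^2+\varepsilon}$, and the energy argument for Hopfield networks applies [20]. On probability vectors define

$$\mathcal L(p)=U(E^\top p)+b\cdot p-T\sum_tp_t\log p_t .$$

For consecutive distributions $p,p'$, convexity of $U$ gives $\mathcal L(p')-\mathcal L(p)\ge T\,\mathrm{KL}(p\|p')$. Since $\mathcal L$ is bounded, the steps along every orbit tend to zero. Every invariant measure is then carried by fixed points, and the entropy is zero for all $v$, $b$ and $T$.

Consequently, for tied embeddings that do not lie in a hyperplane and positive gains, *the loop can be made chaotic for every choice of block weights if and only if the gains are not all equal.*

## VI. Shrimp-shaped windows

If the curve $\gamma$ spans more dimensions, the same construction gives polynomials of higher degree. The reason is that (4) is essentially the squared distance from $\gamma(s)$ to a point we control, a classical source of degenerate critical points [21].

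**Theorem 3.** *Assume (A), and let the affine span of $\gamma$ have dimension at least $k-1$, where $k\ge2$. Then some $(k-1)$-parameter family of steering vectors and biases has a regular tie of order $k$.*

*Proof.* Choose orthonormal vectors $o_1,\dots,o_{k-1}$ parallel to the span, and put $\gamma_i=o_i\cdot\gamma$. In (4) take $\alpha=1$ and $\nu=-c-\sum_i\nu_io_i$. At $\mu=0$,

$$\Psi=|\gamma|^2-2\sum_i\nu_i\gamma_i+\sum_i\nu_i^2+\varepsilon.$$

The functions $\gamma_i'$ are linearly independent. They remain so when $(|\gamma|^2)'$ is added, because $|\gamma|^2$ grows quadratically and the $\gamma_i$ at most linearly. The Wronskians of both lists are therefore analytic and not identically zero. Choose $s_*\in(0,1)$ at which they and $\det Dr$ are nonzero.

By the first Wronskian, the equations $\partial_s^j\Psi(s_*)=0$, for $1\le j\le k-1$, form an invertible linear system for the $\nu_i$. By the second, $\partial_s^k\Psi(s_*)\ne0$ at its solution. The solution and both nondegeneracy conditions persist for small $\mu>0$.

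Choose $b$ as in Sec. V; regularity follows as it did there. The $\nu_i$ and the difference $b_1-b_0$ control the derivatives of $\Delta$ of orders $0,\dots,k-1$, with an invertible Jacobian. Restrict to a $(k-1)$-dimensional slice on which the Jacobian of the orders $0,\dots,k-2$ is invertible. ∎

*Gallas's cell.* Take $k=4$ and label the tokens so that $\kappa>0$. By Lemma 2, the loop converges to $p(\xi)=(A-\xi^2)^2-B$, Gallas's canonical model of a shrimp [22]. Its fixed points with multiplier $m=\pm1$ lie on the curves

$$A=\xi^2-\frac{m}{4\xi},\qquad B=\frac{1}{16\xi^2}-\xi,\qquad \xi\ne0.$$

The Jacobian of $(p-\xi,p')$ in $(A,B)$ has determinant $-4\xi\ne0$. The equations $\Phi(\xi,\zeta)=(\xi,\zeta)$ and $\det(D\Phi-mI)=0$ can therefore be solved for $(\zeta,A,B)$ when $T$ is small. The resulting fold and flip curves of the full loop converge to Gallas's, with all derivatives, on compact sets of $\xi\ne0$.

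The cusp is at $\xi=-1/2$ and $A=B=3/4$. There $p''=0$ and $p'''=-12$, and the same Jacobian shows that the unfolding is regular. So the cusp persists as well [18].

The span condition for $k=4$ holds for almost all block weights, provided $d\ge4$ and a gated SiLU MLP with at least two neurons precedes the steering. By analyticity in the weights, one example suffices. Set the other sublayers to zero and let $\psi=(e_1-e_0)\cdot N(x(s))$. Let two neurons write $\psi\operatorname{SiLU}(\psi)$ and $\psi\operatorname{SiLU}(2\psi)$ along directions that, with $u$ and $e_1-e_0$, are linearly independent. These two functions, $s$ and $1$ are linearly independent, so $\gamma$ spans three dimensions.

## VII. Steering without a logit bias

With $b=0$, the loop is exactly the map of Ref. [2], with a steering vector of our choice. It is chaotic under either of two conditions.

*A turning point inside the network.* The first condition concerns the unsteered network along one segment. The function $\phi(s)=u\cdot r(x(s))$ is the unnormalized logit gap read out after sublayer $\ell$.

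**Proposition 4.** *Assume (A) and (B). Suppose that $\phi$ has a nondegenerate critical point $s_0\in(0,1)$, with $Dr(x(s_0))$ invertible. Then conclusions 1–3 of Theorem 1 hold with $b=0$, along a line of steering vectors.*

*Proof.* Use Lemma 1(b) with $\alpha=1$, with $n$ the unit vector along $G^{-1}q$, and with $\nu=-c-r(x(s_0))+\theta u$. Since $u\cdot n=0$, the function $\Delta/\mu$ is smooth up to $\mu=0$. There it equals $\phi(s)-\phi(s_0)+\theta|u|^2$.

For small $\mu$, the implicit function theorem gives a double zero of $\Delta$ near $(s,\theta)=(s_0,0)$, with $\partial_\theta\Delta\ne0$. As $\mu\to0$, the logits tend to a positive multiple of $Wq$ and $D_xy$ tends to $Dr$. So this is a regular tie of order two, and Theorem 2 applies. ∎

*A noninjective readout.* The second condition involves only the embeddings, and requires them to be untied. Put $R(h)=E^\top\operatorname{softmax}(Wh)$.

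**Proposition 5.** *Let $G$ be invertible, and let $R$ take the same value at two points where $DR$ is invertible. Then, for all block weights, some steering vector after the last sublayer gives $F$ topological entropy at least $\log2$, with $b=0$, at every sufficiently small $T$.*

*Proof.* Near the common value $x_0$, the map $R$ has two local inverses $S_1,S_2$ with disjoint images. By Lemma 1(a), we may move $x_0$ slightly so that $Dr(x_0)$ is invertible. Take $v=-r(x_0)$. Then $h(x)=GN(r(x)-r(x_0))$ vanishes at $x_0$ and is a diffeomorphism near it.

Since $F=R(h/T)$, the maps $x\mapsto h^{-1}(TS_i(x))$ are right inverses of $F$ on a small closed ball about $x_0$. For small $T$ they are contractions of this ball into itself, with disjoint images. On their limit set, $F$ is conjugate to the one-sided shift on two symbols. ∎

## VIII. Discussion

*What is new.* The theory of the quadratic family and of rank-one attractors is quoted, not extended. The new steps are the reduction of the full loop at a tie, and the construction of such ties from the architecture alone. The table compares the outcome with Ref. [2].

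| Object | Ref. [2] | Here |
|---|---|---|
| Chaotic attractor | finite-time exponents | SRB measure, for all block weights |
| Periodic orbits | three certified in one model | all periods, for all block weights |
| Doubling ratios | measured at finite order | limit $\delta$ proved as $T\to0$ |
| Shrimp | continued numerically | Gallas's curves and cusp, for almost all block weights |
| Low temperature near ties | left open | chaos in a tongue of width of order $T^2$ |

*What is and is not claimed.* The theorems concern the exact map, with all layers and the full vocabulary, but the controls are chosen by the proof. Theorem 1 uses a logit bias and strong steering, whereas the scans of Ref. [2] steer by at most 12% of the residual norm. The fold in Theorem 1 comes from the final normalization and need not be the one responsible for those scans. Proving chaos at one of their cells remains open.

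Our thresholds on $\mu$ and $T$ are not explicit. The attractor has diameter $O(T)$, and we do not show that a given start lies in its basin. At fixed $T$ we obtain finitely many doublings, whose number grows without bound as $T\to0$.

We have not evaluated any hypothesis on a checkpoint. For a tied model such as Qwen2.5-0.5B, Theorem 1 requires only that the stored embeddings do not lie in a hyperplane and that the final gains are nonzero and not all equal. Mixtures of experts with hard routing are not covered, and neither is sampling with a growing context.

*Conclusion.* Under a generic condition on the embeddings and final gains, no choice of attention and MLP weights keeps the soft-token loop of a pre-norm transformer regular under all steering vectors and logit biases. Suitable controls produce a strange attractor that is reached from a set of states of positive volume, and they do so at arbitrarily low temperature.
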